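\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\F{\mathbb{F}}

\title[A short proof of the rate bound for linear $k$-hash codes]
{A short proof of the rate bound \\ for linear $q$-ary $k$-hash codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the bound of Della Fiore and Dalai
on the rate of linear $k$-hash codes in $\F_q^n$. The hyperplane covering
theorem behind the earlier proofs is replaced by counting the roots of a
polynomial in one variable. A variant of the argument improves the bound for
every $k\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $q\geq k\geq 3$, and let $C$ be a set of words of length $n$
over an alphabet of $q$ symbols. The rate of the code $C$ is
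$$
R=\frac1n\log_q|C|\,.
$$
We say that a coordinate \emph{separates} a set of codewords if no two of
them agree in it. When every set of $k$ codewords is separated by some
coordinate, $C$ is a \emph{$k$-hash code}, or a \emph{trifferent code} if
$q=k=3$. These codes are equivalent to families of perfect hash functions.
The classical upper bounds on their rate are due to Fredman and Koml\'os
\cite{FK} and to K\"orner and Marton \cite{KM}. For $q$ large compared with
$k$, a better estimate is
$$
|C|\leq (k-1)\,q^{\lceil n/(k-1)\rceil}\,,
$$
due to Blackburn and Wild \cite{BW} (see also \cite{BBDK}).

More is known when $q$ is a prime power and $C$ is a subspace of $\F_q^n$.
For linear trifferent codes, Pohoata and Zakharov \cite{PZ} obtained
$R\leq 1/4-\epsilon+o(1)$ for some $\epsilon>0$. Bishnoi, D'haeseleer,
Gijswijt and Potukuchi \cite{BDGP} lowered this to $R\leq 1/4.5516+o(1)$.
For general $q$ and $k$, the results of Bassalygo, Burmester, Dyachkov and
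Kabatianskii \cite{BBDK} give $R\leq\delta/(k-2)+o(1)$, where $\delta$ is the
relative minimum distance. Della Fiore and Dalai \cite[Theorem 1]{DD1}
strengthened this to
\begin{equation}\label{eq:DD}
R\leq\frac{\delta}{\sum_{i=1}^{k-2}\frac{(q-1)^i}{(q-2)^{\underline{i}}}}+o(1)\,,
\end{equation}
where $a^{\underline{i}}=a(a-1)\cdots(a-i+1)$ and $a^{\underline{0}}=1$.
Here and below, $q$ and $k$ are fixed as $n\to\infty$.

The proof of \eqref{eq:DD} in \cite{DD1} extends an idea of Calderbank,
Frankl, Graham, Li and Shepp \cite{CFGLS}. It selects codewords one at a
time, puncturing the code and keeping track of linear independence at each
stage. A later paper \cite{DD2}, which contains the simplest proof we know
of, recasts this process as a recursion between the hash distances of
\cite{BBDK}. Both proofs leave the main difficulty to a theorem of Bruen
\cite{Bruen}: a multiset of hyperplanes of $\F_q^m$ that misses the origin
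and covers every other point at least $t\geq1$ times has at least
$(q-1)(m+t-1)$ members. The case $t=1$ is due to Jamison \cite{Jamison} and
to Brouwer and Schrijver \cite{BS}. The general case is usually derived from
a Nullstellensatz with multiplicities, which describes the multivariate
polynomials vanishing to order $t$ on a grid \cite{Bruen,BallSerra}.

In this note we prove \eqref{eq:DD}, with the error term $o(1)$ replaced by
$1/n$, without any of this theory. We need only that low powers sum to zero
over $\F_q$, and that a nonzero polynomial in one variable has no more roots
than its degree. The plan of bounding successive hash distances is taken from
\cite{BBDK,DD2}. Multiplying linear forms goes back to \cite{BS}, and summing
a polynomial over a vector space is familiar from Ax's proof of the
Chevalley--Warning theorem \cite{Ax}. The step we add is to \emph{leave one
variable out of the sum}. The whole proof consists of Lemmas~\ref{lem:sum}
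and~\ref{lem:step} and a telescoping sum. Section~\ref{sec:new}, on which
this proof does not depend, shows that the same step also gives a better
constant than \eqref{eq:DD} whenever $k\geq4$.

\section{The ternary case $q=k=3$}

We first illustrate the method on trifferent codes. The following standard
fact is used throughout, with the convention $0^0=1$.

\begin{lemma}\label{lem:sum}
A monomial in $v_1,\ldots,v_N$ of degree less than $(q-1)N$ sums to zero over
$v\in\F_q^N$.
\end{lemma}

\begin{proof}
Some variable has exponent $e<q-1$, and the sum has $\sum_{a\in\F_q}a^e$ as a
factor. If $e=0$, this factor equals $q$, which is zero in $\F_q$. If $e>0$,
it is unchanged on multiplication by $\gamma^e\neq1$, where $\gamma$
generates $\F_q^*$, so it is again zero.
\end{proof}

Let $C\subseteq\F_3^n$ be a linear trifferent code of dimension $m\geq2$ and
minimum distance $d$. After permuting and rescaling coordinates, $C$ contains
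the word $x$ made of $d$ ones followed by zeros. The subcode
$V=\{y\in C:y_1=0\}$ has dimension $m-1$ and does not contain $x$. For a
nonzero $y\in V$, some coordinate separates $\{0,x,y\}$, so $y_i=2$ for some
$2\leq i\leq d$. Hence
$$
F(y)=\prod_{i=2}^{d}(y_i-2)
$$
vanishes at every point of $V$ except $0$, and $\sum_{y\in V}F(y)=F(0)\neq0$.
Writing $y$ in a basis of $V$ and applying Lemma~\ref{lem:sum}, we get
$d-1\geq2(m-1)$. This gives \eqref{eq:DD} for $q=k=3$.

For larger $k$ we must also use \emph{how many} factors of $F$ vanish at each
point. The sum over all of $V$ loses this information. A sum over all
variables but one retains it, as the multiplicity of a root.

\section{The general case $q\geq k\geq3$}

Let $C\subseteq\F_q^n$ be a linear $k$-hash code of dimension $m\geq1$ and
minimum distance $d=\delta n$. For $2\leq s\leq k$, its \emph{$s$-hash
distance} $d_s$ is the least number of coordinates separating a set of $s$
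codewords. Thus $d_2=d$. Since $|C|\geq q\geq k$, every set of $s$ codewords
lies in a set of $k$ codewords, and so $d_s\geq1$.

\begin{lemma}\label{lem:step}
If $m\geq2$ and $2\leq s<k$, then
\begin{equation}\label{eq:step}
(q-s)(d_s-1)\geq(q-1)(d_{s+1}+m-2)\,.
\end{equation}
\end{lemma}

\begin{proof}
Take a set $X$ of $s$ codewords separated by exactly $d_s$ coordinates, say
$1,\ldots,d_s$. By translation we may assume $0\in X$. Put
$X_i=\{x_i:x\in X\}$ and $V=\{y\in C:y_1=0\}$. As the first coordinate
separates $X$, we have $V\cap X=\{0\}$ and $\dim V=m-1$. Consider
$$
F(y)=\prod_{i=2}^{d_s}\ \prod_{b\in\F_q\setminus X_i}(y_i-b)\,,
$$
a product of $D=(q-s)(d_s-1)$ linear factors, none of which vanishes at
$y=0$. At a nonzero $y\in V$, at least $d_{s+1}$ factors vanish. Indeed, at
least $d_{s+1}$ coordinates $i$ separate the $s+1$ codewords of
$X\cup\{y\}$, and each such $i$ satisfies $2\leq i\leq d_s$ and
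$y_i\notin X_i$.

Choose a basis $u_0,\ldots,u_{m-2}$ of $V$ and define
$$
g(z)=\sum_{v\in\F_q^{m-2}}F(zu_0+v_1u_1+\cdots+v_{m-2}u_{m-2})\ \in\F_q[z]\,,
$$
where the sum has a single term if $m=2$. This polynomial has three
properties.
\begin{enumerate}
\item[(i)] $g(0)=F(0)\neq0$, because $F$ vanishes on $V\setminus\{0\}$.
\item[(ii)] $(z-c)^{d_{s+1}}$ divides $g$ for every $c\in\F_q^*$. In each
summand the argument of $F$ is a nonzero word of $V$ when $z=c$, so at least
$d_{s+1}$ of the factors are divisible by $z-c$.
\item[(iii)] $\deg g\leq D-(q-1)(m-2)$. The expression being summed has total
degree at most $D$ in $z$ and $v$. By Lemma~\ref{lem:sum}, only its monomials
of degree at least $(q-1)(m-2)$ in $v$ contribute.
\end{enumerate}
By (i) and (ii), $\deg g\geq(q-1)d_{s+1}$. Comparison with (iii) gives
\eqref{eq:step}.
\end{proof}

The bound \eqref{eq:DD} now follows, in a form valid for every length.

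\begin{theorem}\label{thm:main}
Let $q\geq k\geq3$, and let $C\subseteq\F_q^n$ be a linear $k$-hash code of
dimension $m\geq1$ and minimum distance $d$. Then
\begin{equation}\label{eq:main}
d\geq1+(m-1)\sum_{i=1}^{k-2}\frac{(q-1)^i}{(q-2)^{\underline{i}}}\,.
\end{equation}
In particular, $R=m/n$ and $\delta=d/n$ satisfy
$$
R\leq\frac{\delta}{\sum_{i=1}^{k-2}\frac{(q-1)^i}{(q-2)^{\underline{i}}}}+\frac1n\,.
$$
\end{theorem}

\begin{proof}
The case $m=1$ is trivial, so let $m\geq2$. Put
$w_i=(q-1)^i/(q-2)^{\underline{i}}$, so that $w_0=1$ and
$w_{s-1}=\frac{q-1}{q-s}\,w_{s-2}$. Multiplying \eqref{eq:step} by
$w_{s-2}/(q-s)$ gives
$$
w_{s-2}(d_s-1)-w_{s-1}(d_{s+1}-1)\geq w_{s-1}(m-1)\,.
$$
Add these inequalities for $s=2,\ldots,k-1$. The left side telescopes to
$(d-1)-w_{k-2}(d_k-1)$, which is at most $d-1$. This proves \eqref{eq:main}.
\end{proof}

\begin{remark}
Properties (i)--(iii) use only the number of factors of $F$ that vanish at
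each point. Applied to an arbitrary product of affine linear forms, they
prove Bruen's theorem as well. We do not know of an earlier appearance of
this argument.
\end{remark}

\section{Sharper upper bounds}\label{sec:new}

The proof of Lemma~\ref{lem:step} keeps a line of $V$ out of the sum. One can
keep out a subspace of any dimension $r$ and still work with one variable, by
identifying the subspace with the field $\F_{q^r}$. This identification is
classical and is used in \cite{Jamison}. The resulting root count is an
instance of the Schwartz--Zippel lemma with multiplicities \cite{DKSS}. For
hyperplane covers of $\F_2^m$, an estimate of the same shape as the next one
appears in \cite{BBDM}.

\begin{lemma}\label{lem:r}
If $1\leq r\leq m-1$ and $2\leq s<k$, then
$$
(q-s)(d_s-1)\geq(q-q^{1-r})\,d_{s+1}+(q-1)(m-1-r)\,.
$$
\end{lemma}

\begin{proof}
Let $V$, $F$ and $D$ be as in the proof of Lemma~\ref{lem:step}, and put
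$N=m-1-r$. Write $V=U\oplus\langle u_1,\ldots,u_N\rangle$ with $\dim U=r$,
and fix an $\F_q$-linear bijection $\F_{q^r}\to U$. Its $i$-th coordinate is
an $\F_q$-linear functional on $\F_{q^r}$, and is therefore given by a trace
polynomial
$$
L_i(z)=\sum_{j=0}^{r-1}(\beta_iz)^{q^j}\,,\qquad\beta_i\in\F_{q^r}\,.
$$
With $L=(L_1,\ldots,L_n)$, define
$$
g(z)=\sum_{v\in\F_q^N}F\bigl(L(z)+v_1u_1+\cdots+v_Nu_N\bigr)\ \in\F_{q^r}[z]\,.
$$
For the reasons given in (i) and (ii), $g(0)\neq0$ and $(z-c)^{d_{s+1}}$
divides $g$ for every $c\in\F_{q^r}^*$. Now expand the summand as a
polynomial of total degree at most $D$ in $L_1,\ldots,L_n$ and $v$. By
Lemma~\ref{lem:sum}, only monomials of degree at most $D-(q-1)N$ in the $L_i$
contribute. Since $\deg L_i\leq q^{r-1}$, we obtain
$$
(q^r-1)\,d_{s+1}\leq\deg g\leq q^{r-1}\bigl(D-(q-1)N\bigr)\,.
$$
Dividing by $q^{r-1}$ finishes the proof.
\end{proof}

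\begin{theorem}\label{thm:new}
A linear $k$-hash code in $\F_q^n$ with rate $R$ and relative distance
$\delta$ satisfies
\begin{equation}\label{eq:new}
R\leq\frac{\delta}{\sum_{i=1}^{k-2}\frac{(q-1)\,q^{i-1}}{(q-2)^{\underline{i}}}}
+O\!\left(\frac{\log n}{n}\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $n\geq2$ and $r=\lceil\log_qn\rceil$. If $m\leq r$, the error term
already exceeds $R$ for a suitable implied constant. Otherwise
Lemma~\ref{lem:r} applies, and $q^{1-r}d_{s+1}\leq q$, so
$$
(q-s)\,d_s-q\,d_{s+1}\geq(q-1)\,m-O(\log n)\,.
$$
Multiply by $q^{s-2}/(q-2)^{\underline{s-1}}$ and add for $s=2,\ldots,k-1$.
The left side telescopes to $d-d_k\,q^{k-2}/(q-2)^{\underline{k-2}}\leq d$,
and \eqref{eq:new} follows.
\end{proof}

The sums in \eqref{eq:DD} and \eqref{eq:new} have the same first term, and
every later term is larger in \eqref{eq:new}. The constant is thus strictly
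better for all $k\geq4$. As in \cite{DD1}, any upper bound on the minimum
distance now yields a bound on the rate alone.

\begin{corollary}\label{cor:plotkin}
A linear $k$-hash code in $\F_q^n$ has rate
$$
R\leq\left(\sum_{i=0}^{k-2}\frac{q^i}{(q-2)^{\underline{i}}}\right)^{-1}+o(1)\,.
$$
\end{corollary}

\begin{proof}
Substituting the Plotkin bound $\delta\leq\frac{q-1}{q}(1-R)+o(1)$ into
\eqref{eq:new} gives
$R\sum_{i=1}^{k-2}q^i/(q-2)^{\underline{i}}\leq1-R+o(1)$. Add $R$ to both
sides.
\end{proof}

Table~\ref{tab} compares this, for $k=4$, with the bound that \cite{DD1}
derives from \eqref{eq:DD} and the Plotkin bound.

\begin{table}[ht]
\caption{Asymptotic rate bounds for linear $4$-hash codes over $\F_q$.}
\label{tab}
\centering
\begin{tabular}{|r|l|l|}
\hline
$q$ & \cite[Corollary 1]{DD1} & Corollary~\ref{cor:plotkin}\\
\hline
$7$  & $2/9\approx0.222$  & $20/97\approx0.206$\\
$8$  & $5/21\approx0.238$ & $15/67\approx0.224$\\
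$9$  & $1/4=0.250$        & $14/59\approx0.237$\\
$11$ & $4/15\approx0.267$ & $72/281\approx0.256$\\
$13$ & $5/18\approx0.278$ & $110/409\approx0.269$\\
\hline
\end{tabular}
\end{table}

\end{document}
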